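\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\ol}{\overline}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Small data blow-up for the kinetic derivative NLS]{Small data blow-up and density of blow-up solutions for the kinetic derivative NLS on $\mathbb R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

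\thanks{2020 {\it Mathematics Subject Classification.} 35Q55, 35B44, 35A01, 35C20.}
\thanks{{\it Keywords and phrases.} Kinetic derivative nonlinear Schr\"odinger equation, Finite-time blow-up, Small data, Ill-posedness, Geometric optics.}

\begin{abstract}
We study the kinetic derivative nonlinear Schr\"odinger equation (KDNLS)
\[ i\p_tu+\p_x^2u=i\alpha\p_x(|u|^2u)+i\beta\p_x(\cH(|u|^2)u) \]
on $\R$ for $\beta>0$. It is known to be locally well-posed in $H^2$, and to have global solutions for data which are small in a weighted space. We show that smallness in an unweighted Sobolev space never ensures global existence. For all $\alpha\in\R$, $\beta>0$ and $k\geq2$, there are smooth data, arbitrarily small in $H^k$, for which the $L^2$ norm of the solution tends to infinity in finite time. Moreover, the data with finite lifespan are dense in $H^k$, and the equation is ill-posed near every point of the critical space $L^2$. The proof rests on a logarithmically divergent exchange of mass between wave packets with nearby frequencies.
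\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{kdnls}
\left\{\begin{aligned}
i\p_tu+\p_x^2u&=i\alpha\p_x\big[|u|^2u\big]+i\beta\p_x\big[\cH(|u|^2)u\big],\qquad t>0,\ x\in\R,\\
u(0,x)&=\phi(x),
\end{aligned}\right.
\end{equation}
where $\alpha,\beta\in\R$ and $\cH$ is the Hilbert transformation, with symbol $-i\sgn\xi$.
For $\beta\neq0$ it is called the \emph{kinetic derivative nonlinear Schr\"odinger equation} (KDNLS). Mj\o lhus and Wyller \cite{MW86,MW88} obtained it for Alfv\'en waves in a collisionless plasma. The non-local term accounts for resonant particles, and the sign of $\beta$ depends on their velocity distribution; see \cite{KL1} on the relevance of both signs. With $D_x=\cH\p_x=|\p_x|$, the mass of a smooth solution obeys
\begin{equation}\label{mass}
\frac{d}{dt}\|u(t)\|_{L^2}^2=\beta\big\|D_x^{1/2}(|u(t)|^2)\big\|_{L^2}^2 .
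\end{equation}
The space $L^2$ is critical for the scaling symmetry
\begin{equation}\label{scaling}
u(t,x)\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x),\qquad\lambda>0.
\end{equation}

Let us review the global theory. For $\beta=0$ the equation is integrable, and Harrop-Griffiths, Killip, Ntekoume and Vi\c{s}an \cite{HGKNV} proved global well-posedness in $L^2(\R)$. For $\beta<0$, Rial \cite{R02} found global weak solutions. On the torus, Kishimoto and Tsutsumi proved global well-posedness in $H^s$, $s>1/4$, when $\beta<0$ \cite{KT2}, and non-existence of solutions when $\beta>0$ \cite{KT1}. On the line, Kishimoto and Lee \cite{KL1} showed that \eqref{kdnls} is locally well-posed in $H^2$ for either sign of $\beta$, and globally well-posed if $\beta<0$. In \cite{KL2} they obtained global existence and modified scattering, for either sign, when $\|\phi\|_{H^2}+\|x\phi\|_{H^1}$ is small.

These works leave open whether the $H^2$ solutions for $\beta>0$ are global, even if they are small. Since the equation is $L^2$-critical, one might expect a mass threshold for global existence. Also, Ifrim and Tataru \cite{IT} have shown that weights are unnecessary for small data global existence in a large class of one-dimensional cubic Schr\"odinger equations, namely those with a smooth, conservative and defocusing symbol. KDNLS is outside that class, and we prove that it has no threshold at all.

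For $\phi\in H^2$, let $T^*(\phi)\in(0,\infty]$ be the lifespan of the maximal $H^2$ solution $u$ of \eqref{kdnls}. We put $H^\infty=\bigcap_kH^k$ and
\[ \mathscr B:=\Big\{\phi\in H^\infty:\ T^*(\phi)<\infty\ \text{ and }\lim_{t\uparrow T^*(\phi)}\|u(t)\|_{L^2}=\infty\Big\}. \]

\begin{thm}[Blow-up for small data]\label{thm:small}
Let $\alpha\in\R$ and $\beta>0$. For every integer $k\geq2$ and every $\delta>0$ there exists $\phi\in\mathscr B$ with $\|\phi\|_{H^k}<\delta$.
\end{thm}

Thus the weight in \cite{KL2} cannot be replaced by any number of derivatives. Note that $\beta$ may be arbitrarily close to the integrable value $0$. We know of no earlier small data blow-up result for KDNLS.

The second theorem shows that the zero solution plays no special role.

\begin{thm}[Density of blow-up]\label{thm:dense}
Let $\alpha\in\R$, $\beta>0$, $\delta>0$, and let $k\geq2$ be an integer.

(i) If $\psi\in H^k$ and $T^*(\psi)=\infty$, there exists $\phi\in\mathscr B$ with $\|\phi-\psi\|_{H^k}<\delta$. In particular, $\{\phi\in H^\infty:T^*(\phi)<\infty\}$ is dense in $H^k$.

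(ii) For every $\psi\in L^2$ there exists $\phi\in\mathscr B$ with $\|\phi-\psi\|_{L^2}<\delta$ and $T^*(\phi)<\delta$.
\end{thm}

By (i), no non-empty open subset of $H^k$ consists of data with global solutions. By (ii), no non-empty open subset of $L^2$ carries a solution map into $C([0,T],L^2)$, $T>0$, which agrees with the smooth solutions while they exist. So the $L^2$ theory of \cite{HGKNV} fails near every point as soon as $\beta>0$. We also obtain the behavior of a generic solution.

\begin{cor}[Generic growth]\label{cor:generic}
Let $\alpha\in\R$, $\beta>0$ and $k\geq2$. For all $\phi$ in a dense $G_\delta$ subset of $H^k$, either $T^*(\phi)<\infty$, or $\|u(t)\|_{L^2}\to\infty$ as $t\to\infty$.
\end{cor}

\begin{rem}
Reversing time in Theorem~\ref{thm:small} gives a statement for $\beta<0$: for any $m_0>m_1>0$ there is a smooth solution with $\|u(0)\|_{L^2}=m_0$ and $\lim_{t\to\infty}\|u(t)\|_{L^2}<m_1$. In contrast, the solutions in \cite{KL2} keep almost all of their mass. We do not claim that our blow-up solutions are stable, or that they have finite weighted norms.
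\end{rem}

For the proofs we reverse time. We construct a solution of the dissipative equation whose mass is infinite at a finite time in the past and very small at present. It is built from wave packets with large positive frequencies, which we call \emph{beams}. When two beams cross, the non-local term passes \emph{action} (mass divided by frequency) from the higher frequency to the lower one. This effect is known in plasma physics as induced scattering. First, infinitely many nested beams are absorbed one after another, each by the beam below it. The absorption is exponentially efficient in the mass of the absorber. It leads from infinite mass to a smooth state, but leaves one beam of large mass.

The main point is to remove that beam. We let it collide with $n$ weak beams of slowly decreasing frequencies, so that its action is handed down to a very low frequency. The weak beams must carry so little action that a single collision would leave too much behind. However, each of them first crosses the remnants of the earlier collisions, and is amplified at a rate inversely proportional to the gap in frequency. Because $1/|x|$ is not locally integrable, a substantial amount of remnants would amplify the weak beams enough to absorb those same remnants. Hence the remnants vanish as $n\to\infty$ (Lemma~\ref{lem:sweep}).

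Several of our tools come from earlier work. The beams are described by multiphase weakly nonlinear geometric optics, as developed for local and non-local NLS by Carles, Dumas and Sparber \cite{CDS1,CDS2}. Our difference estimates use the dissipative sign as in \cite[Appendix]{KT2} and \cite{KL1}. Cazenave, Martel and Zhao \cite{CMZ} constructed blow-up for NLS with a source term by solving backward from the singularity and using compactness. Cascades of layers, each amplified by the previous ones, were used for fluid equations by C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ2}; see also \cite{P} for a backward construction in a shell model. Baire arguments for norm growth appear in \cite{H14} and, combined with spatial decoupling, in \cite{C26}.

In Section~\ref{sec:setup} we state the result for the dissipative equation and introduce the amplitude system. Section~\ref{sec:lemmas} contains the difference estimates. The large beam is removed in Section~\ref{sec:beams}, and the solution with infinite initial mass is constructed in Section~\ref{sec:infinite}. The theorems are proved in Section~\ref{sec:proof}.

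\subsection*{Notations}
\begin{itemize}
\item We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the $L^2(\R)$ and $L^\infty(\R)$ norms, and $\|f\|_{H^k}^2=\sum_{l\leq k}\|\p_x^lf\|^2$. Replacing $\p_x$ by $\ve\p_x$ defines the norms of $H^k_\ve$ and $W^{k,\infty}_\ve$.
\item $A\les B$ means $A\leq CB$. All constants may depend on $\alpha$.
\item $\Pi_\Lambda$ is the sharp Fourier truncation to $[-\Lambda,\Lambda]$, so that $\|f-\Pi_\Lambda f\|_{H^k}\leq\Lambda^{-m}\|f\|_{H^{k+m}}$.
\item We fix $\chi\in C_0^\infty((-1,1))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-\frac12,\frac12]$.
\end{itemize}

\section{Dissipative equation and amplitude system}\label{sec:setup}

\subsection{The dissipative equation}
The only external result that we need is the following; see Theorems~1.1, 1.2, Propositions~4.2, 6.1, 6.2 and Appendix~A of \cite{KL1}.

\begin{thm}[Kishimoto and Lee]\label{thm:KL}
For $\alpha,\beta\in\R$ and $\phi\in H^2$, \eqref{kdnls} has a unique solution in $C([0,T],H^2)$, where $T>0$ depends only on $\|\phi\|_{H^2}$. It depends continuously on $\phi$, and lies in $C([0,T],H^\infty)$ if $\phi\in H^\infty$. If $\beta<0$, the solution is global forward in time, and for any $m\geq2$ and $T>0$, smooth data in a bounded subset of $H^m$ give solutions in a bounded subset of $C([0,T],H^m)$.
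\end{thm}

If $U$ solves the equation in \eqref{kdnls} with $\beta>0$, then $u(t,x)=\sqrt\beta\,\ol{U(-t,-x)}$ solves it with coefficients $(\alpha/\beta,-1)$. After renaming $\alpha$, we therefore consider
\begin{equation}\label{diss}
\p_tu-i\p_x^2u=\p_x\cN[u],\qquad\cN[u]:=\cK(|u|^2)u,\qquad\cK:=\alpha-\cH .
\end{equation}
The operator $\cK$ has symbol $\alpha+i\sgn\xi$. For real $f$, the function $\cK f$ is real and $\int f\,\p_x\cK f=-\|D_x^{1/2}f\|^2$. From now on, a \emph{solution} means a solution of \eqref{diss} which is continuous in time with values in $H^\infty$, and $S(t)$, $t\geq0$, is the flow on $H^\infty$. Our theorems follow from the next proposition by scaling.

\begin{prop}\label{prop:main}
For every integer $k\geq2$ and $\delta\in(0,1)$ there exist $T,M>0$ with the following property. Given any solution $v$ on $[-T,0]$, there are $s\in(0,T]$ and a solution $u$ on $(-s,0]$ such that
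\[ \lim_{t\downarrow-s}\|u(t)\|=\infty,\qquad\|u(0)-v(0)\|\leq4\delta,\qquad\|u(0)-v(0)\|_{H^k}\leq M. \]
\end{prop}

\subsection{The amplitude system}
Let $\ve>0$ and $\tau=t/\ve$. Then \eqref{diss} reads
\[ \cL_\ve u:=\p_\tau u-i\ve\p_x^2u=\ve\p_x\cN[u], \]
and for $\theta=(\kappa x-\omega\tau)/\ve$ we have
\begin{equation}\label{Leps}
\cL_\ve(fe^{i\theta})=\Big[\frac i\ve(\kappa^2-\omega)f+(\p_\tau+2\kappa\p_x)f-i\ve\p_x^2f\Big]e^{i\theta}.
\end{equation}
Take finitely many frequencies $\xi_j>0$, strictly increasing in $j$, and set $\theta_j=(\xi_jx-\xi_j^2\tau)/\ve$. We shall see that $\sum_jA_je^{i\theta_j}$ is close to a solution if, with $\rho_j=|A_j|^2$,
\begin{equation}\label{amp}
(\p_\tau+2\xi_j\p_x)A_j=\xi_j\Big[i\sum_l\cK\rho_l+i\alpha\sum_{l\neq j}\rho_l-\sum_l\sgn(j-l)\rho_l\Big]A_j .
\end{equation}
The densities then satisfy a closed, local system:
\begin{equation}\label{dens}
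(\p_\tau+2\xi_j\p_x)\rho_j=2\xi_j\Big(\sum_{l>j}\rho_l-\sum_{l<j}\rho_l\Big)\rho_j .
\end{equation}

For data $A_j(0)\in C_0^\infty$, both systems have smooth solutions for all $\tau\geq0$. Indeed, \eqref{dens} is a semilinear hyperbolic system preserving $\rho_j\geq0$, and downward induction on $j$ bounds $\|\rho_j\|_\infty$ on finite time intervals. Given the $\rho_j$, equation \eqref{amp} is a linear transport equation, and its solution satisfies $|A_j|^2=\rho_j$.

We call $A_j$ the \emph{beam} $j$. Its support moves rigidly with speed $2\xi_j$. Its \emph{mass} is $\int\rho_j$ and its \emph{action} is $\xi_j^{-1}\int\rho_j$. By \eqref{dens}, the sum of the actions is conserved.

\section{Useful lemmas}\label{sec:lemmas}

\begin{lemma}\label{lem:K}
For $f\in H^\infty$, $\kappa\neq0$ and integers $s,m\geq0$,
\begin{gather}
\big\|\cK(e^{i\kappa x}f)-(\alpha+i\sgn\kappa)e^{i\kappa x}f\big\|_{H^s}\leq2|\kappa|^{-m}\|f\|_{H^{s+m}},\label{K1}\\
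\|\p_x\cK f\|_\infty\les\|f\|_\infty^{1/2}\|\p_x^2f\|_\infty^{1/2}.\label{K2}
\end{gather}
\end{lemma}
\begin{proof}
The function in \eqref{K1} has Fourier transform $i(\sgn\xi-\sgn\kappa)\widehat f(\xi-\kappa)$, and $|\xi-\kappa|=|\xi|+|\kappa|$ on its support. For \eqref{K2}, the term $\alpha\p_xf$ is covered by Landau's inequality. For the other term, split
\[ D_xf(x)=\frac1{2\pi}\int\frac{2f(x)-f(x+y)-f(x-y)}{y^2}\,dy \]
at $|y|=r$ and optimize in $r$.
\end{proof}

In the next two lemmas, $u$ is a solution and $w$ is any $C^1$ function of $t$ with values in $H^\infty$. We set
\begin{gather*}
R=\p_tw-i\p_x^2w-\p_x\cN[w],\qquad z=u-w,\\
\sigma=|u|^2-|w|^2=2\re(\ol wz)+|z|^2,\qquad V=\cK(|w|^2),\qquad W=\cK\sigma .
\end{gather*}
Then
\begin{equation}\label{eq:z}
\p_tz-i\p_x^2z=\p_x(Vz+Wu)-R .
\end{equation}

\begin{lemma}[$L^2$ bound for difference]\label{lem:L2}
With $G[w]:=\|\p_xV\|_\infty+\|w\|_\infty\|\p_xw\|_\infty$, we have
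\[ \frac d{dt}\|z\|\leq C\Big(G[w]+\|\p_xw\|_\infty^{4/3}\|z\|^{2/3}\Big)\|z\|+\|R\| . \]
\end{lemma}
\begin{proof}
Pairing \eqref{eq:z} with $z$ and using $u=w+z$, we get
\[ \frac d{dt}\|z\|^2=\int\p_xV|z|^2+\int\sigma\,\p_xW+2\int W\re(\ol z\,\p_xw)-2\re\int R\ol z . \]
The second term equals $-\|D_x^{1/2}\sigma\|^2$. For any $\nu>0$, splitting $\sigma$ at frequency $\nu$ gives
\[ \|W\|\les\|\sigma\|\les\|w\|_\infty\|z\|+\nu^{1/2}\|z\|^2+\nu^{-1/2}\|D_x^{1/2}\sigma\| . \]
Hence the third term is at most
\[ \|D_x^{1/2}\sigma\|^2+C\Big(\|w\|_\infty\|\p_xw\|_\infty+\nu^{1/2}\|\p_xw\|_\infty\|z\|+\nu^{-1}\|\p_xw\|_\infty^2\Big)\|z\|^2 . \]
Take $\nu=(\|\p_xw\|_\infty/\|z\|)^{2/3}$.
\end{proof}

\begin{lemma}[$H^k$ bound for difference]\label{lem:Hk}
For $k\geq2$ we have
\[ \frac d{dt}\|z\|_{H^k}\leq C_k\big(\|w\|_{W^{k+2,\infty}}^2+\|z\|_{H^k}^2\big)\|z\|_{H^k}+\|R\|_{H^k}. \]
\end{lemma}
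\begin{proof}
Let $X=\|w\|_{W^{k+2,\infty}}+\|z\|_{H^k}$. Then $\|W\|_{H^k}\les X\|z\|_{H^k}$, and \eqref{K2} gives $\|\p_x^mV\|_\infty\les X^2$ for $1\leq m\leq k+1$. For $0\leq l\leq k$, the Leibniz rule and the Sobolev inequality yield
\[ \big\|\p_x^{l+1}(Vz+Wu)-(V+W)\p_x^{l+1}z-u\,\p_x^{l+1}W\big\|\les X^2\|z\|_{H^k}. \]
We pair the two remaining terms with $\p_x^lz$. The first gives $-\int\p_x(V+W)|\p_x^lz|^2=O(X^2\|z\|_{H^k}^2)$. For the second, write $2\re(\ol u\,\p_x^lz)=\p_x^l\sigma-q$. If $l=0$, then $q=-|z|^2$. If $l\geq1$, then $q$ is a sum of products in which at most $l-1$ derivatives fall on any factor $z$ or $\ol z$. In both cases $\|\p_xq\|\les X\|z\|_{H^k}$. Therefore
\[ \int\p_x^{l+1}W\cdot2\re(\ol u\,\p_x^lz)=-\|D_x^{1/2}\p_x^l\sigma\|^2+\int\p_x^lW\,\p_xq\leq CX^2\|z\|_{H^k}^2 . \]
Summing over $l$ proves the claim.
\end{proof}

\begin{lemma}[Compactness and decoupling]\label{lem:dec}
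(i) Let $u_n$ be solutions on a compact interval $I$, bounded in $C(I,H^m)$ for every $m$. Then a subsequence converges to a solution, weakly in every $H^m$ at each time.

(ii) Let $f\in H^\infty$, and let $g_n\rightharpoonup0$ weakly in every $H^m$. Then for all $T>0$ and $k\geq2$,
\[ \|S(T)(f+g_n)-S(T)f-S(T)g_n\|_{H^k}\to0 . \]
\end{lemma}
\begin{proof}
(i) By the equation, $u_n$ is bounded in $C^1(I,H^m)$ for every $m$. A subsequence converges locally uniformly, together with all $x$-derivatives, to some $u$ which is Lipschitz in time with values in each $H^m$. At each time $|u_n|^2\rightharpoonup|u|^2$, so $\cK(|u_n|^2)\rightharpoonup\cK(|u|^2)$, in each $H^m$. Hence $u$ is a solution.

(ii) Put $u=S(t)f$ and $v_n=S(t)g_n$. By Theorem~\ref{thm:KL}, (i) and uniqueness, $v_n(t)$ and $\cK(|v_n(t)|^2)$ tend to $0$ weakly in every $H^m$. The residual of $w=u+v_n$ is
\[ R=-\p_x\Big[\cK(|u|^2)v_n+\cK(|v_n|^2)u+\cK\big(2\re(\ol uv_n)\big)(u+v_n)\Big]. \]
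Multiplication by a fixed function in $H^\infty$ is compact from $H^{m+1}$ to $H^m$. Thus $\|R(t)\|_{H^k}\to0$ for each $t$, boundedly on $[0,T]$, and Lemma~\ref{lem:Hk} applies.
\end{proof}

\section{Dissipation of a large mass}\label{sec:beams}

\subsection{Collisions of beams}
By a \emph{collision} we mean a time interval during which a faster beam passes entirely from the left to the right of a slower one, while neither meets a third beam.

\begin{lemma}\label{lem:coll}
Let beams of frequencies $\xi>\eta$ have actions $a,b$ before a collision and $a',b'$ after it. With $c=(\eta^{-1}-\xi^{-1})^{-1}$, we have
\[ a'\leq ae^{-cb},\qquad b'\geq be^{ca'}. \]
\end{lemma}
\begin{proof}
By \eqref{dens}, the density $\rho$ of the fast beam decreases along its characteristics, and the density $\tilde\rho$ of the slow beam increases along its own. So $\tilde\rho$ dominates the translate of its incoming profile, and $\rho$ dominates the translate of its outgoing profile. The relative speed is $2(\xi-\eta)$. Hence
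\[ \int\tilde\rho\,d\tau\geq\frac{\eta b}{2(\xi-\eta)}\quad\text{and}\quad\int\rho\,d\tau\geq\frac{\xi a'}{2(\xi-\eta)} \]
along each characteristic in the support of the fast and of the slow beam, respectively. Along these characteristics $\rho$ is multiplied by $\exp(-2\xi\int\tilde\rho)$ and $\tilde\rho$ by $\exp(2\eta\int\rho)$. Since $c=\xi\eta/(\xi-\eta)$, the claim follows.
\end{proof}

The next lemma is responsible for the absence of a mass threshold.

\begin{lemma}\label{lem:sweep}
Let $L,Z\geq2$, and for a large integer $n$ put $\mu=Z/n$. Consider beams with frequencies $\xi_{-i}=(1+i\mu)^{-1}$, $0\leq i\leq n$. Assume that their total action is at most $L$, and that each beam $-i$, $i\geq1$, starts with action at least $1/n$. Assume also that the beams interact only through one collision for each pair $-i,-j$ with $i<j$, and that these collisions take place in the lexicographic order of $(j,i)$. Then the total mass after the last collision is at most
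\[ \frac LZ+C_{L,Z}\Big(\frac{\log\log n}{\log n}\Big)^{1/2}. \]
\end{lemma}
\begin{proof}
Let $r_i$ be the final action of the beam $-i$. The final mass is at most $L/Z+\sum_{i<n}r_i$, so we must estimate the last sum.

Each beam meets all the faster beams before it meets a slower one, and it only loses action afterwards. Hence the beam $-i$ leaves every collision with a slower beam with action at least $r_i$. For the pair $-i,-j$, the constant in Lemma~\ref{lem:coll} is $c=1/((j-i)\mu)$. Therefore, for $i<n$, the beam $-(i+1)$ arrives at the beam $-i$ with action at least
\[ \frac1ne^{U_i},\qquad U_i:=\sum_{l<i}\frac{r_l}{(i+1-l)\mu}. \]
Applying both inequalities of Lemma~\ref{lem:coll} to this collision, we obtain
\[ r_i\leq L\exp\big(-e^{U_i}/Z\big),\qquad\frac1ne^{r_i/\mu}\leq L . \]
Let $I=\{i<n:r_i\geq n^{-2}\}$ and $r=\sum_{i\in I}r_i\leq L$. Then $\sum_{i<n}r_i\leq r+1/n$, and
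\begin{equation}\label{Ui}
U_i\leq\log\big(Z\log(Ln^2)\big),\qquad r_i\leq\mu\log(Ln)\qquad(i\in I).
\end{equation}

Let $q$ be a power of $2$ with $\sqrt n\leq q\leq n$. Divide $\{0,\dots,n-1\}$ into at most $2n/q$ blocks of at most $q$ consecutive integers. By the Cauchy--Schwarz inequality over the blocks and \eqref{Ui},
\[ 2\sum_{\substack{i,l\in I\\0<i-l<q}}r_ir_l\geq\frac{qr^2}{2n}-\sum_{i\in I}r_i^2\geq\frac{qr^2}{2n}-L\mu\log(Ln). \]
We divide by $q\mu$ and sum over $q$. There are at least $\frac12\log_2n-1$ values of $q$, and $\sum_{q>i-l}q^{-1}\leq2/(i+1-l)$. Hence
\[ \Big(\frac12\log_2n-1\Big)\frac{r^2}{2Z}-\frac{2L\log(Ln)}{\sqrt n}\leq4\sum_{i\in I}r_iU_i\leq4L\log\big(Z\log(Ln^2)\big). \]
This gives $r^2\leq C_{L,Z}\log\log n/\log n$.
\end{proof}

\subsection{A priori bounds for the amplitudes}
We now place $J$ nested beams inside the beam $0$. Their total mass is huge, but they are absorbed before the collisions begin. In the rest of this section, constants may depend on $\delta$ but not on $J$.

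\begin{prop}\label{prop:amp}
Let $\delta\in(0,1)$. There exist $h_0,n,T_0\geq1$ such that for every $J\geq1$ there are frequencies $0<\xi_{-n}<\dots<\xi_J$ and a solution of \eqref{amp} on $[0,T_0]$ with the following properties.

(a) For $0\leq j\leq J$ we have $A_j(0,x)=\sqrt{h_j}\,\chi(4^jx)$, where $h_j=16^jh_0$. For $j<0$, $A_j(0)$ is independent of $J$ and vanishes on $[-1,1]$.

(b) The functions $A_j(T_0)$ have disjoint supports, and $\sum_j\|A_j(T_0)\|^2\leq\delta^2$.

(c) $\displaystyle\Gamma:=\int_0^{T_0}\sum_{j,l}\xi_j\|A_j\|_\infty\|A_l\|_\infty\,d\tau\leq CJ$.

(d) $\xi_{j+1}-\xi_j\geq1/C$, $\xi_J\leq e^{CJ^2}$, and $\|\p_\tau^rA_j\|_{H^m}\leq e^{C_{r,m}J^2}$ on $[0,T_0]$ for all $r,m\geq0$.
\end{prop}

\begin{proof}
\emph{Step 1: parameters.} Fix $h_0\geq1$ so large that
\begin{equation}\label{h0}
\sum_{j\geq1}4^{j+1}h_0\exp(-4^jh_0/32)\leq\delta^2/3 .
\end{equation}
Put $L=4h_0+2$ and $Z=3L/\delta^2$, and fix $n$ so that the bound in Lemma~\ref{lem:sweep} is at most $2\delta^2/3$. Define $\xi_{-n},\dots,\xi_0=1$ as in that lemma. For $1\leq i\leq n$, let $A_{-i}(0)$ be the positive multiple of $\chi(\cdot-y_i)$ with action $1/n$, and put $y_0=0$.

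The beams $-i$ and $-j$, $i<j$, can meet only in the time interval
\[ |y_j-y_i-2(\xi_{-i}-\xi_{-j})\tau|\leq2 . \]
Its length does not depend on $y_i,y_j$. As $y_j\to\infty$, its midpoint is $y_j/(2(\xi_{-i}-\xi_{-j}))+O(1)$, and the coefficient of $y_j$ increases with $i$. We can thus choose $2<y_1<\dots<y_n$ successively so that these intervals are disjoint, lie in $(1,\infty)$, and are ordered as in Lemma~\ref{lem:sweep}. Let $T_0$ be later than all of them. Finally, set
\[ \Xi=y_n+2,\qquad\xi_j=\Xi h_j^2\,\xi_{j-1}\quad(1\leq j\leq J). \]
Then $\xi_j\leq e^{Cj^2}$ for $j\geq1$. For $\tau\geq1$, each beam $j\geq1$ is disjoint from all the other beams.

\emph{Step 2: upper bounds.} Let $l\geq1$ and $j<l$. A characteristic of the beam $j$ spends a time at most $2/\xi_l$ in the support of the beam $l$. If $\rho_l\leq2h_l$ for all $l>\max\{j,0\}$, then along it
\begin{equation}\label{gain}
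2\xi_j\int\sum_{l>\max\{j,0\}}\rho_l\,d\tau\leq\sum_{l\geq1}\frac{8h_l\xi_{l-1}}{\xi_l}=\sum_{l\geq1}\frac8{\Xi h_l}\leq\frac12 .
\end{equation}
By \eqref{dens} and downward induction, $\rho_j\leq2h_j$ for all $j\geq0$, and \eqref{gain} holds for all $j$. Continuing the induction through the $n$ negative indices gives $\rho_j\leq C$ on $[0,T_0]$ for $j<0$.

\emph{Step 3: absorption.} Let $j\geq1$ and $\tau_j=4^{-j}/(2\xi_j)$. For $\tau\leq\tau_j$, the support of the beam $j$ lies in
\[ \{|x-2\xi_{j-1}\tau|\leq2\cdot4^{-j}\}\subset\{x\leq1\}. \]
The first set is a union of characteristics of the beam $j-1$ on which $\rho_{j-1}(0)=h_{j-1}$. No beam of negative index meets it, and $\sum_{0\leq l<j-1}\rho_l\leq h_{j-1}$. Since $2\xi_{j-1}h_{j-1}\tau_j\leq\frac12$, we have $\rho_{j-1}\geq h_{j-1}/2$ on this set. Now \eqref{dens} and \eqref{gain} imply, for all $\tau\geq0$,
\begin{equation}\label{absorb}
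\|\rho_j(\tau)\|_\infty\leq2h_j\exp\big(-\xi_jh_{j-1}\min\{\tau,\tau_j\}\big),\qquad\xi_jh_{j-1}\tau_j=4^jh_0/32 .
\end{equation}

\emph{Step 4: proof of (b) and (c).} By \eqref{absorb} and \eqref{h0}, the beams $j\geq1$ have total mass at most $\delta^2/3$ at time $T_0$. At time $1$, by \eqref{gain}, the beam $0$ has action at most $4h_0$, and each beam $j<0$ has action in $[1/n,2/n]$. So Lemma~\ref{lem:sweep} applies on $[1,T_0]$, and (b) follows.

Since $\xi_j$ increases with $j$, the sum in (c) is at most twice its part with $l\leq j$. The terms with $j\leq0$ are bounded. For $j\geq1$ we have $\sum_{l\leq j}\|A_l\|_\infty\les\sqrt{h_j}$, and \eqref{absorb} gives
\[ \sqrt{h_j}\int_0^{T_0}\xi_j\|A_j\|_\infty\,d\tau\les h_j\Big(\frac1{h_{j-1}}+T_0\xi_je^{-4^jh_0/64}\Big)\les1 . \]
Summing over $j$ proves (c).

\emph{Step 5: proof of (d).} Let $X_m(\tau)=\max_j\|\p_x^m\rho_j(\tau)\|_\infty$. We show $X_m\leq e^{C_mJ^2}$ by induction on $m$; the case $m=0$ is Step 2. Apply $\p_x^m$ to \eqref{dens}. The term $-2\xi_j(\sum_{l<j}\rho_l)\p_x^m\rho_j$ has a favorable sign. The other terms containing an $m$-th derivative are bounded by $CJX_m\sum_l\xi_l\|\rho_l\|_\infty$, because $\xi_j\leq\xi_l$ for $l>j$. The remaining terms are at most $e^{CJ^2}$ by the induction hypothesis. Since $\int\sum_l\xi_l\|\rho_l\|_\infty\,d\tau\leq\Gamma$, integration along characteristics and Gronwall's inequality complete the induction.

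The supports have length at most $2$, so the same bounds hold for $\rho_j$ and $\cK\rho_j$ in every $H^m$. By \eqref{amp}, $A_j$ equals $A_j(0,x-2\xi_j\tau)$ times the exponential of an integral along characteristics. This exponential has modulus at most $e^\Gamma$, and each $x$-derivative of its exponent is at most $e^{CJ^2}$. This bounds $A_j$ in $H^m$. Time derivatives are then estimated from the equations.
\end{proof}

\subsection{Approximation of solutions}
With the amplitudes of Proposition~\ref{prop:amp}, we set
\[ \ve=e^{-J^3},\qquad w_0=\sum_{j=-n}^JA_je^{i\theta_j}. \]

\begin{prop}\label{prop:GO}
If $J$ is large, every $f\in H^\infty$ with $\|f-w_0(0)\|\leq\ve^{3/4}$ satisfies $\|S(\ve T_0)f\|\leq2\delta$.
\end{prop}

\begin{proof}
We write $E$ for any quantity of the form $e^{CJ^2}$, so that $\ve^cE\to0$ for every $c>0$. For indices $a,b,c$, put
\begin{gather*}
\kappa_{abc}=\xi_a-\xi_b+\xi_c,\qquad\theta_{abc}=\theta_a-\theta_b+\theta_c,\\
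F_{abc}=\begin{cases}\cK(\rho_a)A_c,&a=b,\\(\alpha+i\sgn(a-b))A_a\ol{A_b}A_c,&a\neq b.\end{cases}
\end{gather*}
By \eqref{K1} and (d), up to errors of size $\ve E$ in $L^2$,
\[ \ve\p_x\cN[w_0]=\sum_{a,b,c}i\kappa_{abc}F_{abc}e^{i\theta_{abc}},\qquad\cL_\ve w_0=\sum_je^{i\theta_j}(\p_\tau+2\xi_j\p_x)A_j . \]
By \eqref{amp}, the second sum equals the part of the first in which $a=b$ or $c=b$. The other terms are non-resonant, since
\[ \kappa_{abc}^2-(\xi_a^2-\xi_b^2+\xi_c^2)=2(\xi_a-\xi_b)(\xi_c-\xi_b). \]
We therefore define $w=w_0+w_1$, where
\[ w_1=\ve\sum_{a\neq b,\ c\neq b}\frac{\kappa_{abc}F_{abc}}{2(\xi_a-\xi_b)(\xi_c-\xi_b)}e^{i\theta_{abc}}. \]
The function $w_1$ has size $\ve E$ in $H^2_\ve\cap W^{2,\infty}_\ve$. Hence $\|\ve\p_x(\cN[w]-\cN[w_0])\|\leq\ve E$, and \eqref{Leps} gives
\[ \|\cL_\ve w-\ve\p_x\cN[w]\|\leq\ve E . \]
Applying \eqref{K2} to each term in the expansion of $|w|^2$, we also find
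\[ \ve G[w]\les\sum_{j,l}\xi_j\|A_j\|_\infty\|A_l\|_\infty+\ve^{1/2}E . \]
In the original time variable, (c) and (d) thus yield
\[ \int_0^{\ve T_0}\|R\|\,dt\leq\ve E,\qquad\int_0^{\ve T_0}G[w]\,dt\les J,\qquad\int_0^{\ve T_0}\|\p_xw\|_\infty^{4/3}dt\leq\ve^{-1/3}E . \]
Let $z=S(t)f-w$. As long as $\|z\|\leq\ve^{2/3}$, the time integral of $\|\p_xw\|_\infty^{4/3}\|z\|^{2/3}$ is at most $\ve^{1/9}E\leq1$, and Lemma~\ref{lem:L2} gives $\|z\|\leq\ve^{3/4}E<\ve^{2/3}$. By continuity this holds up to $t=\ve T_0$. The claim now follows from (b).
\end{proof}

\section{Solutions starting from infinite mass}\label{sec:infinite}

To continue the nested family indefinitely and still obtain a smooth solution, we need an expansion of high order. We call $(\phi,d,\ell,\Lambda)$ a \emph{state} if
\begin{gather*}
1\leq d\leq\Lambda,\qquad\Lambda^{-1}\leq\ell\leq1,\qquad\phi=\Pi_\Lambda\phi,\qquad\|\phi\|\leq\Lambda,\\
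|\phi|\leq2\sqrt d\ \text{ on }\R,\qquad|\phi|\geq\tfrac12\sqrt d\ \text{ on }[-\ell/2,\ell/2].
\end{gather*}
A state has \emph{order $k$} if also $\Lambda\geq L_k$ and $d\ell\geq L_k\log\Lambda$, with the constant $L_k$ of the next proposition.

\subsection{Absorption of one beam}

\begin{prop}\label{prop:step}
For each integer $k\geq2$ there are constants $b_k\geq1$, increasing in $k$, and $B_k,L_k\geq13$, such that the following holds. Let $(\phi,d,\ell,\Lambda)$ be a state of order $k$, and put
\[ d'=8B_kd,\qquad\ell'=\ell/4,\qquad\Lambda'=\Lambda^{B_k}. \]
Then there exist $\phi'\in H^\infty$ and $t'\in(0,\Lambda^{-1}]$, with $t'$ depending only on $k,d,\Lambda$, such that:

(i) $(\phi'+g,d',\ell',\Lambda')$ is a state whenever $g=\Pi_{\Lambda'}g$, $\|g\|\leq\Lambda$ and $\|g\|_\infty\leq\sqrt d$;

(ii) if $f\in H^\infty$ and $\|f-\phi'\|_{H^k}\leq(\Lambda')^{-b_k}$, then $\|S(t')f-\phi\|_{H^k}\leq\Lambda^{-b_k}$.
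\end{prop}

\begin{proof}
We choose $b=b_k$, $B=B_k$ and $L_k$ in this order. Put
\[ N=\Lambda^{B/2},\quad\ve=\frac1N,\quad\theta=\frac{x-\tau}\ve,\quad\tau_*=\frac{4(k+1)\log N}d,\quad t'=\ve\tau_* . \]
By taking $L_k$ large, we ensure that $8B\leq\log\Lambda$ and $\tau_*\leq\ell/8$. In particular $d'\leq\Lambda^2$.

\emph{Step 1: two classes of functions.} We work on $0\leq\tau\leq\ell/8$. Call $f(\tau,x)$ \emph{moderate} if $\|\p_\tau^rf\|_{H^s}\leq\Lambda^C$ for all $r,s$. Here $C$ may depend on $r,s$ and on the indices of the function being constructed, but not on the state or on $B$. Call $f$ \emph{damped} if it is supported in the tube $\{|x-2\tau|\leq\ell/4\}$ and $e^{d\tau/4}f$ is moderate. The function $\phi$ is moderate. Both classes are stable under differentiation, conjugation and multiplication by moderate functions, and $\cK$ preserves moderate functions.

On the tube we have $|\phi|^2\geq d/4$. Consequently, suppose that
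\begin{equation}\label{transport}
(\p_\tau+2\p_x)f=(i\Omega-\nu|\phi|^2)f+g,\qquad\nu\in\{1,2\},
\end{equation}
where $\Omega$ is real and moderate, $g$ is damped, and $f(0)$ is moderate with support in $[-\ell/4,\ell/4]$. Then $f$ is damped. Indeed, in the solution formula along characteristics, the exponential factor between times $\tau'\leq\tau$ has modulus at most $e^{-d(\tau-\tau')/4}$, and differentiating it costs only powers of $\Lambda$.

\emph{Step 2: the profiles.} We look for a formal solution $\sum_{p\geq0}\sum_{m\in\mathbb Z}\ve^pU_{p,m}e^{im\theta}$. Insert it into $\cN$, and let $\cK$ act on each harmonic $m\neq0$ as multiplication by $\alpha+i\sgn m$. Denote the resulting coefficient of $\ve^pe^{im\theta}$ by $F_{p,m}$. By \eqref{Leps}, the equations to be solved are
\begin{equation}\label{hier}
i(m^2-m)U_{p+1,m}+(\p_\tau+2m\p_x)U_{p,m}-imF_{p,m}=i\p_x^2U_{p-1,m}+\p_xF_{p-1,m}
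\end{equation}
for $p\geq-1$, where terms with a negative first index are zero. We construct $U_{p,m}$, with finitely many $m$ for each $p$, so that $U_{p,0}$ is moderate and $U_{p,m}$ is damped for $m\neq0$. Then $F_{p,0}$ is moderate. For $m\neq0$, $F_{p,m}$ is damped, because each of its terms has a damped factor on which no Hilbert transformation acts.

For $p=0$, take $U_{0,0}=\phi$, $U_{0,1}=a$ and $U_{0,m}=0$ otherwise, where
\begin{gather*}
(\p_\tau+2\p_x)a=(i\Omega-|\phi|^2)a,\qquad a(0,x)=\sqrt{d'}\,\chi(x/\ell'),\\
\Omega:=\cK(|\phi|^2+|a|^2)+\alpha|\phi|^2 .
\end{gather*}
This is \eqref{hier} for $(p,m)=(0,1)$. To solve it, first find $|a|^2$ from \eqref{transport} with $\nu=2$ and no phase or source. This determines the moderate function $\Omega$, and then $a$. Thus $a$ is damped, and $\|a(\tau)\|_\infty\leq\sqrt{d'}e^{-d\tau/4}$.

Let $p\geq1$, and suppose that the lower orders are known. For $m\neq0,1$, equation \eqref{hier} at order $p-1$ gives $U_{p,m}$ algebraically. For $m=0$, we integrate \eqref{hier} in $\tau$ with $U_{p,0}(0)=0$. The equation for $y=U_{p,1}$ is then
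\[ (\p_\tau+2\p_x)y=(i\Omega-|\phi|^2)y+i\cK\big(2\re(\ol ay)\big)a+g,\qquad y(0)=0, \]
with a known damped function $g$. Define $r$ by
\[ (\p_\tau+2\p_x)r=-2|\phi|^2r+2\re(\ol ag),\qquad r(0)=0, \]
and solve the equation for $y$ with $\cK r$ in place of $\cK(2\re(\ol ay))$. By Step 1, $r$ and $y$ are damped. Since $\cK r$ is real, $2\re(\ol ay)$ satisfies the same equation as $r$, so the two coincide. This completes the induction.

\emph{Step 3: the error.} For an integer $P\geq1$, let
\[ w=\sum_{p\leq P}\sum_m\ve^pU_{p,m}e^{im\theta},\qquad R_\ve=\cL_\ve w-\ve\p_x\cN[w]. \]
By \eqref{hier} and \eqref{K1}, $\|R_\ve\|_{H^k_\ve}\leq\ve^P\Lambda^C$. Once $P$ is fixed, we take $B$ so large that each of the finitely many powers $\Lambda^C$ used from here on is at most $N^{1/4}$. Then
\begin{equation}\label{wbound}
\|w(\tau)\|_{W^{k+2,\infty}_\ve}\leq C_k\big(\sqrt d+\sqrt{d'}e^{-d\tau/4}\big),
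\end{equation}
with $C_k$ independent of $P$ and $B$. For $z=S(\ve\tau)f-w$, Lemma~\ref{lem:Hk} and the scaling \eqref{scaling} give
\[ \frac d{d\tau}\|z\|_{H^k_\ve}\leq C_k\big(\|w\|^2_{W^{k+2,\infty}_\ve}+\ve^{-1}\|z\|_{H^k_\ve}^2\big)\|z\|_{H^k_\ve}+\|R_\ve\|_{H^k_\ve}. \]
By \eqref{wbound}, the integral of $\|w\|^2_{W^{k+2,\infty}_\ve}+1$ over $[0,\tau_*]$ is at most $C_k(d\tau_*+d'/d)\leq C_k'\log N$. Hence, as long as $\|z\|_{H^k_\ve}^2\leq\ve$,
\begin{equation}\label{zbound}
\|z(\tau)\|_{H^k_\ve}\leq N^\gamma\big(\|z(0)\|_{H^k_\ve}+\ve^P\Lambda^C\big),\qquad0\leq\tau\leq\tau_*,
\end{equation}
where $\gamma\geq0$ depends only on $k$ and $\alpha$. We now fix an integer $b$ with $2b\geq\gamma+k+2$, larger than $b_{k-1}$ if $k>2$. We then set $P=2b+1$ and choose $B\geq\max\{13,4b\}$ as described above.

\emph{Step 4: conclusion.} Let $\phi'=\Pi_{\Lambda'}w(0)$, and note that $\Lambda'=N^2$. With $m=k+2b+1$,
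\[ \|\phi'-w(0)\|_{H^k}\leq N^{-2m}\|w(0)\|_{H^{k+m}}\leq N^{k-m}\Lambda^C\leq N^{-2b}. \]
For $f$ as in (ii), we thus have $\|z(0)\|_{H^k_\ve}\leq2N^{-2b}$. By \eqref{zbound} and continuity, $\|z\|_{H^k_\ve}\leq3N^{-k-2}$ on $[0,\tau_*]$, so $\|z(\tau_*)\|_{H^k}\leq3N^{-2}$. All the oscillating terms of $w$ are damped, and $e^{-d\tau_*/4}=N^{-k-1}$. Therefore
\[ \|w(\tau_*)-\phi\|_{H^k}\leq\big(\ve+N^ke^{-d\tau_*/4}\big)\Lambda^C\leq2N^{-3/4}. \]
For large $L_k$, the sum of these two errors is at most $N^{-1/2}=\Lambda^{-B/4}\leq\Lambda^{-b}$. This proves (ii).

Finally, $\phi'-\phi-a(0)e^{iNx}$ has norm at most $1$ in both $L^2$ and $L^\infty$. For $g$ as in (i), it follows that $\|\phi'+g\|\leq4\Lambda\leq\Lambda'$ and
\[ \big\|\phi'+g-\sqrt{d'}\chi(x/\ell')e^{iNx}\big\|_\infty\leq4\sqrt d\leq\tfrac25\sqrt{d'}. \]
This proves (i).
\end{proof}

\subsection{Iteration}\label{sec:iter}
Let $\Sigma_0=(\phi_0,d_0,\ell_0,\Lambda_0)$ be a state of order $k_0$. Given a state $\Sigma_j$ of order $k_j$, Proposition~\ref{prop:step} with $k=k_j$ produces a state $\Sigma_{j+1}=(\phi_{j+1},d_{j+1},\ell_{j+1},\Lambda_{j+1})$ and a time $t_j\leq\Lambda_j^{-1}$. The quotient $d_j\ell_j/\log\Lambda_j$ doubles at each step, so $\Sigma_{j+1}$ again has order $k_j$. We let $k_{j+1}=k_j+1$ if $\Sigma_{j+1}$ has that order, and $k_{j+1}=k_j$ otherwise. Then
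\[ k_j\to\infty,\qquad\sum_jt_j\leq1,\qquad\|\phi_j\|^2\geq d_j\ell_j/4\to\infty . \]
The numbers $k_j,d_j,\ell_j,\Lambda_j,t_j$ depend only on $k_0,d_0,\ell_0,\Lambda_0$. Define
\[ \cB_j:=\big\{f\in H^\infty:\|f-\phi_j\|_{H^{k_j}}\leq\varrho_j\big\},\qquad\varrho_j:=\Lambda_j^{-b_{k_j}}. \]
Since $k_j$ and $b_{k_j}$ are non-decreasing, Proposition~\ref{prop:step}(ii) gives
\begin{equation}\label{funnel}
S(t_j)\cB_{j+1}\subset\cB_j .
\end{equation}

\begin{prop}\label{prop:infinite}
For every state $\Sigma_0$ of order $k_0$, there are $s\in(0,1]$ and a solution $u$ on $(-s,\infty)$ with $u(0)\in\cB_0$ and $\|u(t)\|\to\infty$ as $t\downarrow-s$. For each $m$, the norm $\|u(0)\|_{H^m}$ is bounded in terms of $m,k_0,d_0,\ell_0,\Lambda_0$ only.
\end{prop}
\begin{proof}
Let $s_j=t_0+\dots+t_{j-1}$, $s=\lim s_j$, and $u_n(t)=S(t+s_n)\phi_n$. By \eqref{funnel}, $u_n(-s_j)\in\cB_j$ for $n\geq j$. The set $\cB_j$ is bounded in $H^{k_j}$ in terms of $k_j$ and $\Lambda_j$, and $k_j\to\infty$. So by Theorem~\ref{thm:KL}, on each compact subinterval of $(-s,\infty)$ and for each $m$, the $u_n$ with large $n$ are bounded in $H^m$. The bound has the stated dependence. Lemma~\ref{lem:dec}(i) and a diagonal argument give a limit solution $u$ on $(-s,\infty)$, and $u(-s_j)\in\cB_j$ by weak lower semicontinuity. Hence $\|u(-s_j)\|\geq\|\phi_j\|-1\to\infty$. The mass is monotone by \eqref{mass}, which completes the proof.
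\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\ve=e^{-J^3}$ and $w_0$ be as in Proposition~\ref{prop:GO}, and put
\[ \Sigma_0=(\phi_0,d_0,\ell_0,\Lambda_0):=\big(\Pi_{\ve^{-2}}w_0(0),\ h_J,\ 4^{-J},\ \ve^{-2}\big). \]
By Proposition~\ref{prop:amp}(d), $\|\phi_0-w_0(0)\|_{H^1}\leq\ve^4\|w_0(0)\|_{H^3}\leq\ve e^{CJ^2}$. By (a), for large $J$ we have $|w_0(0)|\leq\frac43\sqrt{h_J}$ on $\R$ and $|w_0(0)|\geq\frac23\sqrt{h_J}$ for $|x|\leq4^{-J}/2$. Moreover $d_0\ell_0=4^Jh_0$, whereas $\log\Lambda_0=2J^3$. So we can fix $J$ such that $\Sigma_0$ is a state of order $k_0=k$ and Proposition~\ref{prop:GO} applies to every $f\in\cB_0$.

Iterate as in Section~\ref{sec:iter}, and set
\[ T_j=\ve T_0+t_0+\dots+t_{j-1}\quad(j\geq1),\qquad T=\ve T_0+2 . \]
By \eqref{funnel}, Proposition~\ref{prop:GO} and Theorem~\ref{thm:KL}, there is $M_0$ such that for all $j\geq1$,
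\begin{equation}\label{end}
\|S(T_j)f\|\leq2\delta,\qquad\|S(T_j)f\|_{H^k}\leq M_0\qquad(f\in\cB_j).
\end{equation}
We take $M=M_0+2$. Neither $T$ nor $M$ depends on $v$.

Now let $v$ be a solution on $[-T,0]$. By Lemma~\ref{lem:Hk} with $w=v$, there is $\eta>0$ such that for $0\leq t\leq T$ and $g\in H^\infty$,
\begin{equation}\label{stab}
\|g-v(-t)\|_{H^k}\leq\eta\quad\Longrightarrow\quad\|S(t)g-v(0)\|_{H^k}\leq\delta .
\end{equation}
Put $v_j=\Pi_{\Lambda_j}v(-T_j)$, and fix $j\geq1$ so large that
\[ \|v_j-v(-T_j)\|_{H^k}+2\varrho_j\leq\eta,\qquad\|v_j\|\leq\Lambda_{j-1},\qquad\|v_j\|_\infty\leq\sqrt{d_{j-1}}. \]
By Proposition~\ref{prop:step}(i), for every $y\in\R$ the quadruple $(\phi_j+v_j(\cdot-y),d_j,\ell_j,\Lambda_j)$ is a state, and it has order $k_j$. Proposition~\ref{prop:infinite} gives a solution $u_y$, whose mass tends to infinity at some time in $[-1,0)$, with
\[ u_y(0)=\phi_j+v_j(\cdot-y)+e_y,\qquad\|e_y\|_{H^{k_j}}\leq\varrho_j . \]
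The functions $e_y$ are bounded in every $H^m$, uniformly in $y$. Choose $y_n\to\infty$ such that $e_{y_n}\rightharpoonup e$ in every $H^m$, and write $u_{y_n}(0)=f+g_n$ with
\[ f=\phi_j+e\in\cB_j,\qquad g_n=v_j(\cdot-y_n)+e_{y_n}-e\rightharpoonup0 . \]
By Lemma~\ref{lem:dec}(ii), for some large $n$,
\[ \|u_{y_n}(T_j)-S(T_j)f-S(T_j)g_n\|_{H^k}\leq\delta . \]
The term $S(T_j)f$ obeys \eqref{end}. By \eqref{stab} and translation invariance, $S(T_j)g_n$ is within $\delta$ of $v(0,\cdot-y_n)$ in $H^k$. Hence $u(t,x)=u_{y_n}(t+T_j,x+y_n)$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:small} and \ref{thm:dense}]
Let $\delta_1\in(0,1)$, and let $T,M$ be given by Proposition~\ref{prop:main} for $k$ and $\delta_1$. We return to \eqref{kdnls} and apply \eqref{scaling}. This gives the following statement: for any $\lambda>0$ and any $\psi\in H^\infty$ with $T^*(\psi)>T/\lambda^2$, there is $\phi\in\mathscr B$ such that
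\[ T^*(\phi)\leq T/\lambda^2,\qquad\|\phi-\psi\|\leq4\beta^{-1/2}\delta_1,\qquad\|\p_x^k(\phi-\psi)\|\leq\beta^{-1/2}\lambda^kM . \]

For Theorem~\ref{thm:dense}(i), take $\delta_1$ and then $\lambda$ so small that these bounds imply $\|\phi-\psi\|_{H^k}<\delta/2$. The lifespan is lower semicontinuous on $H^2$ by Theorem~\ref{thm:KL}. So any datum in $H^k$ with infinite lifespan lies within $\delta/2$ of an element of $H^\infty$ whose lifespan exceeds $T/\lambda^2$, and the statement applies to that element. This proves the first assertion of (i). The density follows because every element of $H^\infty$ either has finite lifespan or is a limit of elements of $\mathscr B$. Theorem~\ref{thm:small} is the case $\psi=0$.

For (ii), we may assume $\psi\in H^\infty$. Take $\delta_1$ small, and then $\lambda$ so large that $T/\lambda^2<\min\{\delta,T^*(\psi)\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
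For $m\in\mathbb N$, let $O_m$ be the interior in $H^k$ of the set of $\phi$ for which $T^*(\phi)<\infty$ or $\sup_t\|u(t)\|>m$. Let $O\subset H^k$ be open and non-empty. If all data in $O$ have finite lifespan, then $O\subset O_m$. Otherwise $O$ meets $\mathscr B$ by Theorem~\ref{thm:dense}(i), and $\mathscr B\subset O_m$ by continuous dependence. Thus $O_m$ is dense, and $\bigcap_mO_m$ is a dense $G_\delta$ set by Baire's theorem. Since the mass is non-decreasing, every $\phi$ in this set has the asserted property.
\end{proof}

\end{document}
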